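\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm-nonumber}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ex}{\mathbf{ex}}

\title{Transfinite mutations in arbitrary cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study infinite sequences of mutations in an arbitrary skew-symmetrizable cluster algebra of countable rank, with maximal compatible families of cluster variables in the role of triangulations. We show that one such family can be mutated to another precisely when the field generated by the first contains the second. We deduce that two seeds have the same cluster variables precisely when, up to signs, they are related by two block mutations. We then classify the connected infinite quivers with countably many strong mutation equivalence classes: they are the quivers of compact surfaces whose marked points have finitely many accumulation points. Finally, we show that the transfinite connectivity found by Baur and Gratz in the completed infinity-gon can only occur for compact surfaces. Every other connected infinite quiver has continuum many maximal compatible families which admit no mutation at all.
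\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In infinite rank, finite sequences of mutations reach only a small part of the cluster combinatorics. Infinite sequences therefore occur throughout the subject. They compute $q$-characters \cite{HL}, identify Grothendieck rings of different quantum affine algebras \cite{FHOO}, and provide reference seeds at infinity for shifted quantum affine algebras \cite{GHL}. In each of these cases the sequences are constructed by hand for a particular family of quivers.

A systematic theory has been developed for surfaces. Baur and Gratz \cite{BG} introduced the preorder given by infinite mutation, and the resulting notion of strong mutation equivalence. They showed that the $\infty$-gon and the completed $\infty$-gon have countably many equivalence classes, described by fountains, and that any two triangulations of the completed $\infty$-gon are connected by a transfinite mutation. \c{C}anak\c{c}\i{} and Felikson \cite{CF} proved connectivity for compact surfaces with finitely many accumulation points, all of them marked. Fossas and Parlier \cite{FP} studied simultaneous flips on surfaces of infinite type. Beyond surfaces, Grant \cite{Gr} has investigated the convergence of infinite mutation sequences at the level of quivers.

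Two questions arise. What is infinite mutation in a general cluster algebra, where there are no arcs and no crossings to count? And for which cluster algebras do the theorems of \cite{BG} remain true?

We call a maximal family of pairwise compatible cluster variables an \emph{ideal cluster}. These are the analogues of the triangulations in \cite{BG}. Each ideal cluster $Y$ is a seed in its own right, with a cluster algebra $\A(Y)$. We write $Y\le_s Y'$ if some sequence of mutations starting at $Y$ converges to $Y'$. The first question has a purely algebraic answer.

\begin{thm-nonumber}[Theorem~\ref{T:order}]
For ideal clusters $Y,Y'$ of a skew-symmetrizable cluster algebra of countable rank,
\[
Y\le_s Y' \iff \A(Y')\subseteq\A(Y) \iff \QQ(Y')\subseteq\QQ(Y).
\]
\end{thm-nonumber}

Thus strong mutation equivalence classes correspond to subfields. The equivalence also has a normal form. A \emph{block mutation} performs finitely many mutations in each of a family of finite, mutually non-adjacent sets of variables. In finite rank, the set of cluster variables determines the seed up to mutation and signs, as conjectured in \cite{ASS} and proved in \cite{CL2}. This fails in infinite rank, and the following is the correct replacement.

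\begin{thm-nonumber}[Theorems~\ref{T:two steps} and~\ref{T:unistructural}]
Two ideal clusters are strongly mutation equivalent if and only if they are related by two block mutations. Two arbitrary seeds in a common field have the same cluster variables if and only if they are related by two block mutations, up to changing the sign of the exchange matrix on connected components.
\end{thm-nonumber}

Our main result concerns the second question. It shows that the phenomena of \cite{BG} single out surfaces among all infinite quivers.

\begin{thm-nonumber}[Theorem~\ref{T:main}]
Let $Q$ be an infinite, connected, locally finite quiver.
\begin{enumerate}
\item There are countably many strong mutation equivalence classes if and only if $Q$ comes from a compact surface whose marked points have finitely many accumulation points. Otherwise there are $2^{\aleph_0}$.
\item If $Q$ does not come from a compact marked surface, then there are $2^{\aleph_0}$ ideal clusters which admit no mutation.
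\item If $Q$ has finitely many ends, then all ideal clusters are transfinitely mutation equivalent if and only if the conditions in \textup{(1)} hold.
\end{enumerate}
\end{thm-nonumber}

The obstruction in (2) does not depend on how one defines limits or completions, since not even a first mutation is possible. It applies to the infinite Grassmannians of $k$-planes for all $k\geq 3$, and to the simply-laced Hernandez--Leclerc quivers of rank at least two. The main theorem is proved for quivers only. For compact surfaces with infinitely many ends we count the strong mutation equivalence classes, but we do not decide transfinite mutation equivalence.

Our finite rank tools are the results of Cao and Li on compatibility \cite{CL1}, the classification of quivers of finite mutation type \cite{FeST}, and Warkentin's forks \cite{W}. Three arguments build directly on earlier ones. The alternating construction in Theorem~\ref{T:two steps} is modelled on the treatment of locally finite triangulations in \cite{BG}. The comparison of compatibility relations in Theorem~\ref{T:unistructural} adapts \cite{CL2}. The positive half of (3) is the fountain-shifting argument of \cite{BG,CF}, which we include in order to cover unmarked accumulation points.

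\section{Ideal clusters}

We write $[a]_+=\max(a,0)$. We use seeds of infinite rank as in \cite{GG,G}.

\begin{defi}
A \emph{seed} $\Sigma=(\x,\ex,B)$ consists of a countable set $\x$ of algebraically independent elements of a field of characteristic zero, a subset $\ex\subseteq\x$ of \emph{exchangeable} variables, and an integer matrix $B=(b_{zy})_{z\in\x,\,y\in\ex}$. Each column of $B$ has finitely many non-zero entries, and the finite principal submatrices of $B$ are skew-symmetrizable. The elements of $\x\setminus\ex$ are \emph{frozen}. The \emph{neighbours} of $y\in\ex$ are the $z$ with $b_{zy}\neq0$. Mutation at $y$ changes $B$ in the usual way and replaces $y$ by $P_y/y$, where
\[
P_y=\prod_z z^{[b_{zy}]_+}+\prod_z z^{[-b_{zy}]_+}.
\]
\end{defi}

Fix a seed $\Sigma$. A \emph{cluster} is obtained from $\x$ by finitely many mutations. We denote by $\X$ the countable set of all cluster variables, including the frozen ones. Two cluster variables are \emph{compatible} if they lie in a common cluster.

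Under a mutation, the new variable takes over the \emph{position} of the old one. Let $J$ be a finite set of exchangeable variables in a cluster $t$. By \emph{mutations in $J$} we mean mutations in the positions of $J$. They involve only $J$ and its finitely many neighbours, so they define a cluster algebra of finite rank and geometric type, the \emph{$J$-pattern} of $t$. Any finite number of clusters lie in one such pattern. Hence the following finite rank results hold in our setting.

\begin{theorem}\label{T:known}
Let $x,z\in\X$.
\begin{enumerate}
\item \textup{\cite{FZ1,FZ2,LS,GHKK}} In every cluster, $x$ is a Laurent polynomial with non-negative coefficients. No frozen variable occurs in the denominator.
\item \textup{\cite{CL1}} Let $z\neq x$ be exchangeable in a cluster $t$. The lowest exponent of $z$ in the expansion of $x$ in $t$ is zero if $x$ and $z$ are compatible, and negative otherwise.
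\item \textup{\cite{GSV,CL1}} A cluster determines its seed. Two clusters containing a set $U$ are connected by mutations which exchange no element of $U$.
\item \textup{\cite{CL1}} A finite set of pairwise compatible cluster variables lies in a cluster.
\item \textup{\cite{CL1,CL2}} There is a cluster containing $z$ in which the expansion of $x$ has a term whose exponents are non-negative, except possibly that of $z$.
\end{enumerate}
\end{theorem}

Part (5) is a consequence of the enough $g$-pairs property; the term is the one given by the $g$-vector. It is needed only for Theorem~\ref{T:unistructural}. By (2), compatibility can be tested in any pattern containing both variables.

\begin{lem}\label{L:reach}
Let $K$ be a finite set of exchangeable variables in a cluster $t$. Let $X$ be a finite set of pairwise compatible cluster variables, each compatible with all of $t\setminus K$. Then $X$ lies in a cluster obtained from $t$ by mutations in $K$.
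\end{lem}

\begin{proof}
Choose a finite $J\supseteq K$ such that $X$ lies in the $J$-pattern of $t$. In this pattern, apply Theorem~\ref{T:known}(4) to $X\cup(J\setminus K)$, and then (3) to $J\setminus K$.
\end{proof}

\begin{lem}\label{L:neighbours}
Let $t$ be a cluster, and let $x\in\X$ be incompatible with $y\in t$. Then each neighbour of $y$ has at least two different exponents in the expansion of $x$ in $t$.
\end{lem}

\begin{proof}
Write $x=\sum_j c_jy^j$, where the $c_j$ are Laurent polynomials in $t\setminus\{y\}$. There is a $d>0$ with $c_{-d}\neq0$. As $x$ is also Laurent in $\mu_y(t)$, the coefficient $c_{-d}$ is divisible by $P_y^d$. Each neighbour of $y$ has different exponents in the two terms of $P_y$, so it cannot have a constant exponent in $c_{-d}$.
\end{proof}

\begin{defi}
A \emph{compatible family} is a set of pairwise compatible cluster variables containing the frozen ones. An \emph{ideal cluster} is a maximal compatible family.
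\end{defi}

Every cluster is an ideal cluster, by Lemma~\ref{L:reach} with $K=\varnothing$. In finite rank there are no others.

\begin{exmp}
The completed $\infty$-gon has the marked points $\ZZ\cup\{\pm\infty\}$. Let $\Sigma$ be the seed of the triangulation formed by the arcs $(-\infty,k)$ for $k\le0$ and $(k,\infty)$ for $k\geq0$. Every arc crosses only finitely many of these, so every arc is a cluster variable. The ideal clusters are therefore all the triangulations considered in \cite{BG}.
\end{exmp}

\section{Mutations of ideal clusters}

\begin{defi}
Let $Y$ be a compatible family. A non-frozen $y\in Y$ is \emph{mutable} in $Y$ if there is a cluster containing $y$ in which all neighbours of $y$ belong to $Y$.
\end{defi}

For an unpunctured surface this says that $y$ is the diagonal of a quadrilateral in $Y$, as in \cite{BG}.

\begin{lem}\label{L:seed}
Let $Y$ be a compatible family.
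\begin{enumerate}
\item Let $y$ be mutable, with set of neighbours $N\subseteq Y$. Then the column of $y$ is the same in all clusters containing $N\cup\{y\}$. These columns make $Y$ into a seed $\Sigma(Y)$, whose exchangeable variables are the mutable ones.
\item The set $\mu_y(Y)=(Y\setminus\{y\})\cup\{P_y/y\}$ is a compatible family, and $\Sigma(\mu_y(Y))=\mu_y(\Sigma(Y))$.
\end{enumerate}
\end{lem}

\begin{proof}
Two clusters containing $N\cup\{y\}$ are connected by mutations outside this set, and these do not change the column of $y$. Any finite subset of $Y$, together with the neighbours of its mutable elements, lies in a cluster. Hence $Y$ is algebraically independent, the column of $y$ does not depend on the choice of $N$, and the finite principal submatrices are skew-symmetrizable. This proves (1).

Mutating such clusters at $y$ shows that $\mu_y(Y)$ is compatible, and that the exchangeable variables of $\mu_y(\Sigma(Y))$ are mutable in it, with the expected columns. The same argument for the reverse mutation shows that no other variable becomes mutable.
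\end{proof}

Let $\X(Y)\subseteq\X$ be the set of cluster variables of $\Sigma(Y)$, and let $\A(Y)$ be the ring they generate. The next result turns reachability into a question about fields.

\begin{prop}\label{P:key}
For a compatible family $Y$ and $x\in\X$ the following are equivalent.
\begin{enumerate}
\item $x\in\X(Y)$.
\item $x$ is a Laurent polynomial in $Y$.
\item $x$ is algebraic over $\QQ(Y)$.
\end{enumerate}
In this case the set $K$ of elements of $Y$ incompatible with $x$ is finite, its elements are mutable, and $x$ is reached from $Y$ by mutations in $K$.
\end{prop}

\begin{proof}
The implication from (1) to (2) is the Laurent phenomenon for $\Sigma(Y)$, and (2) implies (3). Assume that $x$ is algebraic over $\QQ(U)$ for a finite $U\subseteq Y$, and choose a cluster $t\supseteq U$. The field $\QQ(U)$ is algebraically closed in $\QQ(t)$. So only elements of $U$ occur in the expansion of $x$ in $t$.

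Let $K$ be the set of elements of $t$ incompatible with $x$. By Theorem~\ref{T:known}(2) and Lemma~\ref{L:neighbours}, both $K$ and its neighbours lie in $U$. Hence the elements of $K$ are mutable in $Y$. By Lemma~\ref{L:reach}, $x$ is reached from $t$ by mutations in $K$, and the same mutations can be carried out in $Y$. They lead to a compatible family containing $x$ and $Y\setminus K$, which proves all remaining claims.
\end{proof}

\begin{cor}\label{C:field}
Let $Y$ and $Z$ be compatible families with $\QQ(Y)=\QQ(Z)$. Then $\X(Y)=\X(Z)$, and $Y$ and $Z$ have the same non-mutable elements. If $Y$ is an ideal cluster, then so is $Z$.
\end{cor}

\begin{proof}
We have $\X(Y)=\X\cap\QQ(Y)=\X(Z)$. A mutable $y$ is incompatible with $P_y/y$. So the non-mutable elements of $Y$ are the elements of $\X(Y)$ which are compatible with all of $\X(Y)$.

Suppose that $x\notin Z$ is compatible with $Z$. Each $y\in Y$ is a Laurent polynomial in a finite subset $U\subseteq Z$. In a cluster containing $U\cup\{x\}$, the expansion of $y$ does not involve $x$. Hence $y$ is different from $x$ and compatible with it, and $Y$ is not maximal.
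\end{proof}

In particular, a mutation of an ideal cluster is an ideal cluster.

\begin{rmq}
The conditions in Proposition~\ref{P:key} cannot be replaced by the finiteness of $K$. Consider the $\infty$-gon with two punctures $p,q$. Take the arcs $(-n,n)$ and $(-n,n+1)$ for $n\geq1$, all drawn so that both punctures lie on the side of the unmarked limit point. Add the arc $\gamma$ from $p$ to $q$, and the same arc $\gamma^p$ notched at $p$. This is an ideal cluster $Y$. The arc $\gamma^q$ is incompatible only with $\gamma^p$. But $\gamma^p$ is not mutable, since $Y$ contains no digon around it. So $\gamma^q\notin\QQ(Y)$.
\end{rmq}

\section{Mutations along infinite sequences}

\begin{defi}
Let $Y=Y_0,Y_1,Y_2,\dots$ be a sequence of ideal clusters, each equal to the previous one or a mutation of it. The sequence \emph{converges} to an ideal cluster $Y'$ if each element of $Y'$ lies in all but finitely many $Y_n$. If there is such a sequence, we write $Y\le_sY'$. The sequence is \emph{admissible} if each position is mutated only finitely often.
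\end{defi}

By maximality, a variable outside $Y'$ lies in only finitely many $Y_n$. Baur and Gratz work with admissible sequences. We will see in Theorem~\ref{T:two steps} that both notions lead to the same equivalence relation.

\begin{theorem}\label{T:order}
For ideal clusters $Y$ and $Y'$ the following are equivalent.
\begin{enumerate}
\item $Y\le_sY'$.
\item $\A(Y')\subseteq\A(Y)$.
\item $Y'\subseteq\ZZ[Y^{\pm1}]$.
\item $\QQ(Y')\subseteq\QQ(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Mutation does not change the generated field, so (1) implies (4). If (4) holds, then $\X(Y')\subseteq\X(Y)$ by Proposition~\ref{P:key}, which gives (2). The Laurent phenomenon leads from (2) to (3), and (3) implies (4).

Assume (4), and enumerate $Y'$ as $y_1,y_2,\dots$. Suppose that finitely many mutations have led to an ideal cluster $Z$ containing $y_1,\dots,y_n$. As $y_{n+1}\in\QQ(Z)$, Proposition~\ref{P:key} allows us to reach $y_{n+1}$ by mutating only in the positions of variables incompatible with it. This leaves $y_1,\dots,y_n$ untouched. The resulting sequence converges to $Y'$.
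\end{proof}

\begin{cor}
The relation $\le_s$ is a preorder, and $\x\le_sY$ for every ideal cluster $Y$. We have $Y\le_s\x$ if and only if $Y$ is a transcendence basis of $\QQ(\x)$. \qed
\end{cor}

\begin{rmq}
Longer sequences reach nothing new. Consider a sequence of ideal clusters $(Y_\alpha)_{\alpha\le\lambda}$ indexed by an ordinal, with a mutation at each successor stage. Assume that each variable present at a limit stage has occurred earlier. Then $Y_\lambda\subseteq\QQ(Y_0)$, and so $Y_0\le_sY_\lambda$.
\end{rmq}

\section{Strong mutation equivalence}

\begin{defi}
Two ideal clusters $Y,Y'$ are \emph{strongly mutation equivalent} if $Y\le_sY'$ and $Y'\le_sY$.

Let $K_1,K_2,\dots$ be pairwise disjoint finite sets of mutable elements of $Y$, such that no element of one is a neighbour of an element of another. Choose a finite sequence of mutations in each \emph{block} $K_n$. These sequences commute, and we call the result $Z$ of performing all of them a \emph{block mutation} of $Y$.
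\end{defi}

The neighbours of a block which lie outside it are never exchanged. So each of the sequences can be reversed in $Z$, and $\QQ(Z)=\QQ(Y)$. By Corollary~\ref{C:field}, $Z$ is an ideal cluster, and $Y$ is a block mutation of $Z$.

\begin{theorem}\label{T:two steps}
For ideal clusters $Y$ and $Y'$ the following are equivalent.
\begin{enumerate}
\item $Y$ and $Y'$ are strongly mutation equivalent.
\item $\QQ(Y)=\QQ(Y')$.
\item $Y'$ is obtained from $Y$ by two block mutations.
\item There are admissible sequences converging from $Y$ to $Y'$ and from $Y'$ to $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{T:order}, (1) and (2) are equivalent, and they follow from (4).

Assume (2), and let $F$ be the common set of non-mutable elements. For a finite $J\subseteq Y\setminus F$, let $\partial J$ be the set of mutable neighbours of $J$ outside $J$, and put $\overline J=J\cup\partial J$. Let $\X(Y,J)$ be the set of variables which occur in the positions of $J$ under mutations in $J$. Its elements are compatible with $Y\setminus J$. We use the same notation for $Y'$.

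Since $\X(Y)=\X(Y')$, we can choose alternately finite sets $J_1,J'_1,J_2,J'_2,\dots$ such that the $J_n$ exhaust $Y\setminus F$, the $J'_n$ exhaust $Y'\setminus F$, and
\[
\overline{J_n}\subseteq J_{n+1},\qquad
\overline{J'_n}\subseteq J'_{n+1},\qquad
\overline{J_n}\subseteq\X(Y',J'_n),\qquad
\overline{J'_n}\subseteq\X(Y,J_{n+1}).
\]
If $m\geq n$, then $\partial J_n\subseteq\X(Y',J'_m)$. If $m<n$, then $\partial J'_m\subseteq\X(Y,J_n)$. In both cases $\partial J_n$ and $\partial J'_m$ are compatible. Put $D=\bigcup_n\partial J_n$ and $D'=\bigcup_n\partial J'_n$, and extend $D\cup D'$ to a maximal compatible subset $Z$ of $\X(Y)$.

The set $Y\setminus(F\cup D)$ is the disjoint union of the finite, mutually non-adjacent blocks $K_1=J_1$ and $K_n=J_n\setminus\overline{J_{n-1}}$. An element of $Z\setminus(F\cup D)$ is compatible with $F\cup D$. By Proposition~\ref{P:key} it is reached by mutations in the blocks, so it lies in some $\X(Y,K_n)$. These sets are compatible with each other and with $F\cup D$. Hence $Z\cap\X(Y,K_n)$ is a maximal compatible subset of $\X(Y,K_n)$, that is, the exchangeable part of a cluster of the $K_n$-pattern. Thus $Z$ is a block mutation of $Y$. By symmetry it is a block mutation of $Y'$, and (3) follows.

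Assume (3), with intermediate ideal cluster $Z$. Perform the blocks of the first block mutation one after another. A block $K$ of the second one, together with its neighbours in $Z$, occupies finitely many positions. So it meets only finitely many blocks of the first. Once these have been performed, the columns of $K$ are the same as in $Z$, by Lemma~\ref{L:seed}. In particular $K$ is not adjacent to any of the remaining blocks, and we may insert its mutations. Each position belongs to at most two blocks. So we obtain an admissible sequence converging to $Y'$, and (4) follows by symmetry.
\end{proof}

\begin{exmp}
Let $\Sigma$ be the seed of the triangular lattice in the plane, with a puncture at each vertex. Its quiver covers the Markov quiver. Every notched arc is a tagged arc of a large hexagon, and so it is a cluster variable. Exchanging the two taggings, we see that the plain and the notched triangulation generate the same field. They are therefore related by two block mutations, although on the once-punctured torus no sequence of flips changes the tagging \cite{FST}.
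\end{exmp}

We now compare two seeds without assuming any relation between them.

\begin{theorem}\label{T:unistructural}
Two seeds $\Sigma$ and $\Sigma'$ in a common field have the same set of cluster variables if and only if $\Sigma'$ is obtained from $\Sigma$ by two block mutations, followed by changing the sign of the exchange matrix on some connected components.
\end{theorem}

\begin{proof}
Block mutations preserve the set of cluster variables by Corollary~\ref{C:field}, and the sign changes preserve all exchange relations. Conversely, assume that the two sets agree. We first show that the compatibility relations agree.

Suppose that $x$ and $z$ lie in a cluster $t'$ of $\Sigma'$ but are incompatible for $\Sigma$. By Theorem~\ref{T:known}(5) there is a cluster $t\ni z$ of $\Sigma$ in which the expansion of $x$ has a term $Mz^a$, where $M$ is a monomial with non-negative exponents in $t\setminus\{z\}$. The elements of $t$ are Laurent polynomials in $t'$ with non-negative coefficients, and hence so is $Mz^a$. For all positive real values of the variables in $t'$, the elements of $t$ are positive, so $Mz^a\le x$. It follows that $Mz^a$ is a scalar multiple of $x$. Thus the expansion of $x$ in $t$ has a single term. By Lemma~\ref{L:neighbours}, $z$ has no neighbours. Then the only variable incompatible with $z$ is $2/z$, and $xz=2$ contradicts the algebraic independence of $t'$.

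By symmetry the compatibility relations agree. So do the frozen variables, since they are the variables compatible with all others. The initial cluster $\x'$ of $\Sigma'$ is now an ideal cluster for $\Sigma$ with $\QQ(\x')=\QQ(\x)$. By Theorem~\ref{T:two steps} it is obtained from $\x$ by two block mutations.

Let $y\in\x'$ be non-frozen. Its exchange partner in $\Sigma(\x')$ is compatible with $\x'\setminus\{y\}$. By Lemma~\ref{L:reach} for $\Sigma'$, it is also its exchange partner in $\Sigma'$. So the two binomials $P_y$ agree, and the two columns agree up to sign. By skew-symmetrizability, the sign is the same for neighbouring columns.
\end{proof}

\section{Quivers of infinitely marked surfaces}

From now on the principal part of $B$ is skew-symmetric. We assume that the corresponding quiver $Q$, whose vertices are the exchangeable variables, is infinite and connected. The frozen variables are arbitrary. Subquivers are always full, and the \emph{ends} of $Q$ are those of its underlying locally finite graph.

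We use finite marked surfaces and their quivers as in \cite{FST}. If the boundary is non-empty, the non-frozen cluster variables correspond to the tagged arcs, the two notions of compatibility agree, and mutations are flips \cite{FST,FT}.

\begin{defi}
Start with an ideal triangulation of a compact connected oriented surface $S$ with non-empty boundary and finitely many marked points. Add a marked point inside a boundary segment, and add that segment to the triangulation as a new arc. Repeating this infinitely often, we obtain a countable set $M$ of marked points and an infinite quiver. We say that this quiver \emph{comes from the compact marked surface} $(S,M)$.
\end{defi}

Every countably infinite $M\subseteq S$ which meets each boundary component and has finitely many interior points arises in this way. The non-frozen cluster variables are the tagged arcs of $(S,M)$. Accumulation points of $M$ may or may not belong to $M$.

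\subsection{Recognising surfaces}

The \emph{dual graph} of a finite ideal triangulation has the triangles as vertices and the arcs as edges. Its first Betti number $\kappa$ is that of the surface with the punctures removed.

Deleting a vertex from the quiver corresponds to cutting along its arc. If this arc is the loop of a self-folded triangle, we first interchange its label with that of the folded side, which does not change the quiver. Assume that the remaining quiver is connected. If the arc is not a bridge of the dual graph, the cut surface is connected and $\kappa$ drops by one. If it is a bridge, one of the two pieces contains no arcs. This piece is a triangle with two sides on the boundary. We discard it, and $\kappa$ does not change.

\begin{defi}
An infinite connected quiver is \emph{large} if, for every $N$, each finite set of vertices lies in a finite connected subquiver which is either mutation-infinite, or the quiver of a triangulated surface with non-empty boundary and $\kappa\geq N$.
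\end{defi}

\begin{prop}\label{P:recognition}
If $Q$ is not large, then it comes from a compact marked surface $(S,M)$. If moreover $Q$ has finitely many ends, then $M$ can be chosen with finitely many accumulation points.
\end{prop}

\begin{proof}
Exhaust $Q$ by connected subquivers $Q_1\subset Q_2\subset\cdots$, where $Q_n$ has $n$ vertices. As $Q$ is not large, all of them are mutation-finite. By \cite{FeST}, a connected mutation-finite quiver with at least $11$ vertices is the quiver of a triangulated surface. So for $n\geq11$ there is a triangulated surface with labelled arcs whose quiver is $Q_n$. Up to isomorphism there are finitely many, since they are glued from at most $2n$ triangles.

Cutting along the last arc sends such a realisation of $Q_{n+1}$ to one of $Q_n$. By K\"onig's lemma there is a sequence of realisations $S_n$ in which each $S_n$ is cut from $S_{n+1}$. In particular each $S_n$ has non-empty boundary. The numbers $\kappa(S_n)$ do not decrease, and they are bounded because $Q$ is not large. Hence for all large $n$, the surface $S_{n+1}$ is obtained by gluing a triangle to a boundary segment of $S_n$. This proves the first claim.

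Place each new marked point at the midpoint of its segment. The added triangles form a forest with finitely many roots. Every accumulation point of $M$ is the limit of the nested segments along a ray starting at a root. Different such rays define different ends of $Q$, which proves the second claim.
\end{proof}

\subsection{Finitely many accumulation points}

In this subsection $Q$ comes from $(S,M)$, where $M$ has finitely many accumulation points. All but finitely many marked points then lie on finitely many disjoint \emph{tails}, by which we mean monotone sequences $p_1,p_2,\dots$ of consecutive marked points on the boundary. An arc is \emph{short} if it is homotopic to a segment $[p_i,p_j]$ of a tail.

Consider pairwise non-crossing arcs $\gamma_1,\gamma_2,\dots$, where $\gamma_n$ runs from $p_{i_n}$ to $q_n$ and $i_1<i_2<\cdots$. Assume that the $q_n$ are constant or move monotonically to infinity along a tail. Assume also that, for each $n$, the arcs $\gamma_1$ and $\gamma_n$ bound an unpunctured polygon together with the segments $[p_{i_1},p_{i_n}]$ and $[q_1,q_n]$. We call the union of these polygons a \emph{strip} along the tail $(p_i)$, with \emph{rungs} $\gamma_n$. If $q_n$ is a puncture, all arcs of the strip carry the same tag there.

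The set of arcs in a strip is determined by the oriented arc $\gamma_1$ and by whether the second endpoint moves. So there are only countably many strips.

\begin{lem}\label{L:strip}
Let $Y$ be an ideal cluster. Along each tail there is a strip whose rungs belong to $Y$. All arcs of this strip lie in $\QQ(Y)$.
\end{lem}

\begin{proof}
If some $p_a$ is the first endpoint of infinitely many short arcs of $Y$, these are the rungs of a strip. Assume that this is not the case. We claim that infinitely many $p_i$ are endpoints of arcs of $Y$ which are not short.

Call $p_i$ \emph{visible} if $Y$ contains no short arc $(p_a,p_b)$ with $a<i<b$. The point $p_1$ is visible. If $p_a$ is visible, then so is the endpoint of the longest short arc of $Y$, or boundary segment, starting at $p_a$. So infinitely many points are visible. If the claim fails, take three successive visible points $p_a,p_b,p_c$ beyond all endpoints of non-short arcs. The short arc $(p_a,p_c)$ is compatible with $Y$. Hence it lies in $Y$, contradicting the visibility of $p_b$.

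Choose non-short arcs $\gamma_n\in Y$ from $p_{i_n}$ to $q_n$ with $i_n$ strictly increasing. After passing to a subsequence, the $q_n$ are constant or move monotonically along a tail. Contracting long initial segments of the tails to points, we see that pairwise non-crossing arcs fall into finitely many classes under homotopies which let the endpoints slide along tails. So we may assume that the $\gamma_n$ lie in one class as oriented arcs. After the contraction, two of them are homotopic and not contractible, so they bound a disc. Thus they are the rungs of a strip.

We may discard finitely many rungs so that the polygons have distinct vertices. By maximality, $Y$ triangulates each polygon. Every diagonal of the polygon is reached by flips inside it, and so lies in $\QQ(Y)$.
\end{proof}

\begin{prop}\label{P:countable}
If $Q$ comes from $(S,M)$, and $M$ has finitely many accumulation points, then there are countably many strong mutation equivalence classes.
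\end{prop}

\begin{proof}
Given $Y$, choose a strip along each tail as in Lemma~\ref{L:strip}. An arc of $Y$ with an endpoint far out on a tail lies in the corresponding strip. The remaining arcs of $Y$ have their endpoints in a finite set, so there are finitely many of them. Hence $\QQ(Y)$ is generated by the frozen variables, the arcs of finitely many strips, and finitely many further arcs. There are only countably many such fields, and Theorem~\ref{T:two steps} applies.
\end{proof}

\subsection{Infinitely many ends}

\begin{prop}\label{P:ends}
If $Q$ has infinitely many ends, then there are $2^{\aleph_0}$ strong mutation equivalence classes.
\end{prop}

\begin{proof}
Removing a suitable finite set from $Q$ leaves at least two infinite components, one of which has infinitely many ends. Choose an induced ray in another one, and repeat the construction in the first. This gives infinitely many disjoint, mutually non-adjacent induced rays.

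Let $x_1,x_2,\dots$ be the variables on one ray. Mutate at them in this order, and call the new variables $x'_1,x'_2,\dots$. Let $\nu$ be the $x_1$-adic valuation with respect to $\x$, so that $\nu(x'_1)<0$. Let $n\geq2$, and assume that $\nu(x'_i)<0$ for all $i<n$. When $x_n$ is mutated, $x'_{n-1}$ is one of its neighbours, because the ray is induced. All variables present have $\nu\le0$, and by positivity there is no cancellation in the exchange relation. Therefore $\nu(x'_n)<0$. So the infinitely many variables $x'_n$ are pairwise compatible, and all are incompatible with $x_1$.

For a set $E$ of rays, take the variables $x'_n$ of the rays in $E$ and the variable $x_1$ of each other ray. Any finite number of these lie in a cluster, so they extend to an ideal cluster $Y_E$. By Proposition~\ref{P:key}, the first variable of a ray lies in $\QQ(Y_E)$ if and only if the ray is not in $E$. So the fields $\QQ(Y_E)$ are pairwise distinct. As $\X$ is countable, there cannot be more than $2^{\aleph_0}$ classes.
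\end{proof}

\section{Ideal clusters without mutations}

We now treat large quivers. We will build an ideal cluster one variable at a time, in such a way that no variable is ever surrounded by its neighbours. This requires a plentiful supply of variables whose removal disconnects nothing.

\begin{lem}\label{L:supply}
Let $J$ be a finite connected subquiver of the quiver of a cluster. Assume that $J$ is mutation-infinite with at least five vertices, or that it is the quiver of a triangulated surface with non-empty boundary and $\kappa\geq3$. Then the $J$-pattern contains clusters $t_1,t_2,\dots$ with the following properties.
\begin{enumerate}
\item Each variable occurs in the positions of $J$ in only finitely many $t_n$.
\item Deleting any vertex from the quiver of $t_n$ on $J$ leaves a connected quiver. This quiver is mutation-infinite if $J$ is.
\end{enumerate}
\end{lem}

\begin{proof}
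Let $J$ be mutation-infinite. We use the following facts about \emph{forks} \cite[Lemma~2.5, Theorem~3.2]{W}; see also \cite{E}.
\begin{itemize}
\item A fork has at least two arrows between any two vertices, and a distinguished vertex called its point of return.
\item Mutation at any other vertex $k$ yields a fork with strictly more arrows and with point of return $k$.
\item Every connected mutation-infinite quiver is mutation equivalent to a fork.
\end{itemize}
Let $t_1$ give a fork on $J$. Mutate cyclically through the positions of $J$, not starting at the point of return, to obtain $t_2,t_3,\dots$.

After deleting a vertex, at least four vertices remain, and any two are joined by at least two arrows. Some three of them form an acyclic triangle. Mutating at its middle vertex produces at least six parallel arrows. A connected quiver with at least three vertices and three parallel arrows is mutation-infinite, so (2) holds.

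Let $\mathcal D$ be the set of clusters reached from $t_{n+1}$ without ever mutating at the current point of return. It contains $t_m$ for all $m>n$. It does not contain $t_n$, which has fewer arrows than all its elements. Every element of $\mathcal D$ other than $t_{n+1}$ has all its mutations in $\mathcal D$. So the only edge of the exchange graph leaving $\mathcal D$ joins $t_{n+1}$ to $t_n$. By Theorem~\ref{T:known}(3), the variable of $t_n$ exchanged along this edge occurs in no cluster of $\mathcal D$. As every position is mutated infinitely often, (1) follows.

Now let $J$ come from a surface. An arc is a bridge of the dual graph if and only if it separates the surface. Choose an ideal triangulation $T$ with as few separating arcs as possible, and suppose that there is one. Since $\kappa\geq1$, some triangle has both a bridge $e$ and a non-bridge among its sides. A cycle of the dual graph then runs through the two sides other than $e$. After flipping $e$, this cycle also runs through the new arc, contradicting minimality. So no arc of $T$ is separating. Cutting along any of them leaves a connected surface with $\kappa\geq2$. Its quiver is connected, as the only connected surface with a disconnected quiver is the once-punctured digon.

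As $\kappa\geq3$, the punctured surface has a pseudo-Anosov mapping class $\varphi$, and we may assume that it fixes the boundary and the punctures. It has no periodic essential closed curve \cite{FM}. It has no periodic non-separating arc either. Indeed, such an arc together with the boundary components or punctures at its ends has a neighbourhood which is a pair of pants, and one of its boundary curves would be essential and periodic. So the triangulations $t_n=\varphi^n(T)$ satisfy (1) and (2).
\end{proof}

\begin{lem}\label{L:rows}
Let $J$ be a finite set of exchangeable variables in a cluster, and let $u\notin J$ be a neighbour of an element of $J$. Then $u$ is adjacent to a position of $J$ in every cluster of the $J$-pattern. There are at most two variables $y$ such that, in some cluster of this pattern, $y$ is the only variable in the positions of $J$ adjacent to $u$.
\end{lem}

\begin{proof}
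The row $\rho=(b_{uj})_{j\in J}$ changes under mutation at $k$ by
\[
\rho'_k=-\rho_k,\qquad
\rho'_j=\rho_j+[\rho_k]_+[b_{kj}]_+-[-\rho_k]_+[-b_{kj}]_+\quad(j\neq k).
\]
In particular it never becomes zero. We use two results of \cite{DWZ}, conjectured in \cite[Conjectures~7.10(1) and~7.12]{FZ4}: cluster monomials are determined by their $g$-vectors, and the rule above describes how a $g$-vector for the matrix $-B$ changes when the initial seed is mutated. Likewise $-\rho$ changes as a $g$-vector for $B$.

If in one cluster $\rho$ is $a>0$ times the unit vector at $y$, then in every cluster it is the $g$-vector of $y^a$ for $-B$. So at most one $y$ occurs in this way. The same holds for $a<0$.
\end{proof}

Call a finite set $U$ of non-frozen cluster variables \emph{good} if it lies in a cluster $t$ with two properties. First, the quiver of $t$ with $U$ deleted is connected and large. Second, every element of $U$ has an exchangeable neighbour in $t\setminus U$. If $Q$ is large, the empty set is good.

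\begin{lem}\label{L:extend}
Let $U$ be good, and let $x\notin U$ be a non-frozen cluster variable. Then there is a variable $y\notin U$, incompatible with $x$, such that $U\cup\{y\}$ is good.
\end{lem}

\begin{proof}
Let $t$ be as in the definition, and let $C$ be its quiver with $U$ deleted. Let $\overline U$ be the union of $U$ and the frozen variables. By Lemma~\ref{L:seed}, no element of the compatible family $\overline U$ is mutable in it. Hence $x\notin\QQ(\overline U)$ by Proposition~\ref{P:key}, and the expansion of $x$ in $t$ involves a vertex of $C$.

Choose a finite connected subquiver $J$ of $C$ which contains this vertex and a neighbour of each element of $U$, and which satisfies the hypothesis of Lemma~\ref{L:supply}. If $C$ has a finite mutation-infinite subquiver, we take $J$ mutation-infinite. Let $t_1,t_2,\dots$ be as in that lemma. Note that $x\notin\QQ(t\setminus J)$.

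We claim that infinitely many variables in the positions of $J$ in the $t_n$ are incompatible with $x$. Otherwise, by Lemma~\ref{L:supply}(1), there are $m$ and $n$ such that $t_m$ and $t_n$ have no such variable, and have no common variable in the positions of $J$. The expansion of $x$ in $t_m$ is then a polynomial in the variables in the positions of $J$, and it involves one of them, say $v$. Since $v\notin t_n$, it is incompatible with some $w\in t_n$, necessarily in a position of $J$. Let $\nu$ be the $w$-adic valuation with respect to $t_n$. It vanishes on $t\setminus J$, it is non-positive on $t_m$, and $\nu(v)<0$. By positivity there is no cancellation when the expansion of $x$ in $t_m$ is rewritten in $t_n$. So $\nu(x)<0$, and $w$ is incompatible with $x$. This contradiction proves the claim.

Only finitely many exchangeable variables outside $J$ are adjacent to $J$. By the claim and Lemma~\ref{L:rows}, we can therefore choose $n$ and $y\in t_n$, in a position of $J$ and incompatible with $x$, such that each of them is adjacent in $t_n$ to a vertex of $J\setminus\{y\}$. We check that $t_n$ shows $U\cup\{y\}$ to be good.

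The quiver on $J\setminus\{y\}$ is connected. The variable $y$ and all elements of $U$ have neighbours in it. Any vertex of $C\setminus J$ is joined to $J$ by a path in $C$. Up to the first vertex adjacent to $J$, this path is not affected by mutations in $J$, and that vertex is adjacent to $J\setminus\{y\}$. So the quiver $C'$ of $t_n$ with $U\cup\{y\}$ deleted is connected. The same argument applies to each finite connected $J'$ with $J\subseteq J'\subseteq C$.

If $J$ is mutation-infinite, then so is $J\setminus\{y\}$, and $C'$ is large. Otherwise $C$ is exhausted by quivers $J'$ of surfaces with arbitrarily large $\kappa$. In $t_n$, each of them is the quiver of another triangulation of the same surface. Deleting $y$ lowers $\kappa$ by at most one, so again $C'$ is large.
\end{proof}

\begin{theorem}\label{T:immutable}
If $Q$ is large, then there are $2^{\aleph_0}$ ideal clusters $Y$ such that every cluster variable outside $Y$ is incompatible with infinitely many elements of $Y$.
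\end{theorem}

\begin{proof}
List the non-frozen cluster variables as $x_1,x_2,\dots$, each of them infinitely often. We construct a binary tree of good sets, starting from the empty set. Let $U$ be a set at level $n$. If $x_n\notin U$, we first use Lemma~\ref{L:extend} to add a new variable incompatible with $x_n$. Call the resulting good set $U'$. By the same lemma there is a $y_0\notin U'$ such that $U'\cup\{y_0\}$ is good, and then a $y_1$ incompatible with $y_0$ such that $U'\cup\{y_1\}$ is good. These two sets are the children of $U$.

The union along a branch, together with the frozen variables, is a compatible family $Y$. If $x\notin Y$, then a new variable incompatible with $x$ was added at each occurrence of $x$ in the list. So $Y$ has the stated property, and in particular it is maximal. Different branches contain incompatible variables, so they give different ideal clusters.
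\end{proof}

In such an ideal cluster no variable is mutable. It is not even possible to replace finitely many of its elements by other cluster variables and obtain a different ideal cluster.

\section{Transfinite mutations}

Following \cite{BG}, we now allow limits which are not maximal, and complete them.

\begin{defi}
The \emph{limit} of an admissible sequence is the compatible family formed by the final variables in all positions. A \emph{completed mutation} is an admissible sequence followed by an extension of its limit to an ideal cluster. A \emph{transfinite mutation} from $Y$ to $Y'$ is a sequence of completed mutations, starting at $Y$, in which every element of $Y'$ is present and untouched from some stage on. Two ideal clusters are \emph{transfinitely mutation equivalent} if there are transfinite mutations in both directions.
\end{defi}

We do not prescribe a completion. The positive result below holds however the completions are chosen, and the negative result holds for every possible choice.

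\begin{prop}\label{P:connected}
If $Q$ comes from $(S,M)$, and $M$ has finitely many accumulation points, then all ideal clusters are transfinitely mutation equivalent.
\end{prop}

\begin{proof}
By the \emph{fountain} at a point $p_a$ of a tail we mean the set of all short arcs $(p_a,p_j)$ with $j\geq a+2$. Given an ideal cluster, choose a strip along a tail as in Lemma~\ref{L:strip}. Triangulate the strip by the fan at the second endpoint of the rungs if this endpoint is constant. Otherwise triangulate it by the zigzag whose first triangle contains the segment $[p_{i_1},p_{i_1+1}]$. This replacement does not change the generated field, so by Theorem~\ref{T:two steps} it is achieved by an admissible sequence.

Now flip each arc in the interior of the strip once, in order of distance from the first rung. This sequence is admissible, and its limit contains the fountain at $p_{i_1}$. We treat the tails one after another. A strip along a later tail cannot enter a fountain constructed earlier. So finitely many completed mutations produce a fountain on each tail.

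A fountain at $p_a$ can be moved to $p_b$, for any $b>a$, by flipping $(p_a,p_{b+1})$, $(p_a,p_{b+2}),\dots$ in this order and completing. Suppose that an ideal cluster has a fountain on each tail, and let $M_0$ be the finite set of marked points not beyond these fountains. Its remaining arcs have their endpoints in $M_0$. By maximality they form a tagged triangulation of $(S,M_0)$, together with those boundary segments of $(S,M_0)$ which are arcs of $(S,M)$. Hence every arc with endpoints in $M_0$ lies in the generated field.

Let $y_1,y_2,\dots$ be the arcs of the target $Y'$. Assume that $y_1,\dots,y_n$ are present and have their endpoints in $M_0$. Move the fountains until the endpoints of $y_{n+1}$ lie in $M_0$ as well, and reach $y_{n+1}$ by Proposition~\ref{P:key}. Neither step touches $y_1,\dots,y_n$. Repeating this gives a transfinite mutation to $Y'$.
\end{proof}

\begin{theorem}\label{T:main}
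Let $Q$ be an infinite, connected, locally finite quiver, with arbitrary frozen variables.
\begin{enumerate}
\item There are countably many strong mutation equivalence classes if and only if $Q$ comes from a compact marked surface $(S,M)$ in which $M$ has finitely many accumulation points. Otherwise there are $2^{\aleph_0}$.
\item If $Q$ does not come from a compact marked surface, then there are $2^{\aleph_0}$ ideal clusters with no mutable variable. None of them is transfinitely mutation equivalent to any other ideal cluster.
\item If $Q$ has finitely many ends, then all ideal clusters are transfinitely mutation equivalent if and only if the conditions in \textup{(1)} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
If $Q$ does not come from a compact marked surface, then it is large by Proposition~\ref{P:recognition}. So (2) follows from Theorem~\ref{T:immutable}.

If $Q$ comes from a surface as in (1), then Proposition~\ref{P:countable} gives countably many classes, and Proposition~\ref{P:connected} gives transfinite mutation equivalence. Assume that it does not. By Proposition~\ref{P:recognition}, $Q$ is large or has infinitely many ends. If it is large, each of the ideal clusters in Theorem~\ref{T:immutable} forms a class on its own, for both equivalence relations. If it has infinitely many ends, Proposition~\ref{P:ends} gives $2^{\aleph_0}$ strong mutation equivalence classes. This proves (1) and (3).
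\end{proof}

\begin{exmp}
The $\infty$-gon is the case $k=2$ of the infinite Grassmannians of \cite{GG}, and the case $\mathfrak{sl}_2$ of the quivers of \cite{HL,GHL}. For $k\geq3$, and for simply-laced Lie algebras of rank at least two, the corresponding quivers contain the mutation-infinite quiver of $\mathrm{Gr}(3,10)$, and so they are large. By Theorem~\ref{T:immutable}, each of these cluster algebras has continuum many ideal clusters which cannot be left by any mutation.
\end{exmp}

\end{document}
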